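\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\E{\mathcal{E}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mor}{Mor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Very Free Curves of Bounded Degree on Fano Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth Fano complete intersection of dimension $n\ge 3$ contains a very free rational curve of degree at most $n(n+1)^2/2$, provided that the characteristic exceeds the degrees of its equations. The case of smaller characteristic is not settled here.
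\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

\begin{definition}[\cite{Kollar} II.3, IV.3]
Let $X$ be a smooth projective variety over $k$. A nonconstant morphism $f:\P^1\to X$ is \emph{free} if $f^*TX$ is globally generated, and \emph{very free} if $f^*TX$ is ample. The variety $X$ is \emph{separably rationally connected} if it has a very free curve.
\end{definition}

Koll\'ar asked whether all smooth Fano varieties have very free curves. Waldron and Witaszek \cite{WW} found a Fano fourfold in characteristic two without even a free curve. Complete intersections behave better. Zhu \cite{Zhu} showed that a \emph{general} Fano hypersurface of degree $d$ has a very free curve of degree $d$. General Fano complete intersections were treated by Chen--Zhu \cite{CZ} and by Tian \cite{Tian}.

For special hypersurfaces Zhu's bound is false. By work of Shen \cite{ShenFermat} and Cheng \cite{Cheng} on Fermat hypersurfaces, no bound linear in the dimension can hold in all characteristics. This leaves the following question.

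\begin{question}\label{question}
Does every smooth Fano complete intersection of dimension $n$ contain a very free curve whose degree is bounded by a polynomial in $n$?
\end{question}

Assume that $p$ exceeds the degrees of the equations. Starr, Tian and Zong \cite{STZ} proved separable rational connectedness when the index is at least two. They also proved it for hypersurfaces of degree $d$ in $\P^d$ when $p$ does not divide $\binom{2d}{d}-2^d$. Their very free curves have unspecified degree. Lian and Pandharipande \cite{LP} obtained explicit degrees for hypersurfaces whose dimension is large compared with their degree. We answer Question \ref{question} in this whole range of characteristics, for every index and with no exceptional primes.

\begin{theorem}\label{main}
Let $X\subset\P^N_k$ be a smooth complete intersection of dimension $n\ge3$ and type $(d_1,\dots,d_c)$, with $c\ge1$ and all $d_i\ge2$. Assume that the index $r=N+1-\sum d_i$ is positive and that $p>\max d_i$.
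\begin{enumerate}
\item If $r\ge2$, then $X$ has a very free curve of degree at most $\binom{n+3-r}{2}$. For a hypersurface of degree $d$, this number is $d(d+1)/2$.
\item If $r=1$, then $X$ has a free curve of degree at most $n+1$, and a very free curve of degree at most $n(n+1)^2/2$.
\end{enumerate}
\end{theorem}

This is only a partial answer to Question \ref{question}. We prove no bound when $p\le\max d_i$, and we do not claim that the bounds above are optimal. However, the second half of the proof works in every characteristic, and it reduces the question to free curves.

\begin{theorem}\label{chains}
Let $X$ be a smooth projective variety over $k$ with $\Pic X\cong\mathbb{Z}$ and $H^0(X,\Omega^i_X)=0$ for all $i>0$. Fix an ample line bundle. Suppose that $X$ has a free curve $f$ of degree $e$ such that $f^*TX$ has at most $a$ trivial summands. Then $X$ has a very free curve of degree at most $e\binom{a+2}{2}$.
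\end{theorem}

Theorem \ref{chains} is an effective form of the arguments of Shen \cite{ShenFol}, Tian \cite{Tian} and Starr--Tian \cite{ST}, which use the subsheaf of $TX$ spanned by the positive directions of all free curves. We replace that subsheaf by a filtration indexed by the length of a chain of curves.

The idea of producing a free curve from a count prime to $p$ comes from \cite{STZ}. The use of B\'ezout's theorem over fields whose finite extensions have $p$-power degree goes back to Pfister \cite{Pfister}. The new point in index one is a congruence for curves of every degree $m<p$, where \cite{STZ} uses conics. The numbers which appear are the hypergeometric coefficients in Givental's mirror theorem \cite{Givental}, but the proof needs only one blow-up and no Gromov--Witten theory.

\section{Chains of Free Curves and Deformation Theory}

In this section $X$, $e$ and $a$ are as in Theorem \ref{chains}.

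\begin{notation}
Let $M\subset\Mor(\P^1,X)$ be the open subscheme of free morphisms $f$ of degree $e$ with $h^0(f^*\Omega_X)\le a$. It is nonempty and invariant under the automorphisms of $\P^1$. Evaluation at any point of $\P^1$ is a smooth morphism $M\to X$, by \cite{Kollar} II.3.5. Its image is an open set $X^\circ$, which contains the image of every $f\in M$.

A \emph{chain of length $j$} is a sequence $c=(f_1,\dots,f_j)$ of points of $M$ with $f_i(\infty)=f_{i+1}(0)$. It \emph{starts} at $f_1(0)$ and \emph{ends} at $f_j(\infty)$. We regard it as a morphism $c:C\to X$ from a nodal curve. Chains of length $j$ are parameterized by
$$M_j=M\times_X\cdots\times_X M.$$
The two morphisms $M_j\to X^\circ$ given by the starting point and the end point are smooth and surjective. Put
$$A(c)=H^0(C,c^*\Omega_X).$$
\end{notation}

On each component of $C$, the bundle $c^*\Omega_X$ is a sum of line bundles of nonpositive degree. So a nonzero element of $A(c)$ vanishes nowhere, and $A(c)$ injects into each fiber of $c^*\Omega_X$. A covector at the starting point of $c$ \emph{extends along $c$} if it lies in the image of $A(c)$.

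\begin{lemma}\label{smoothing}
If $c$ is a chain of length $j$ with $A(c)=0$, then $X$ has a very free curve of degree $je$.
\end{lemma}

\proof A tree of free curves can be smoothed, by \cite{Kollar} II.7.6. By semicontinuity, a general member $f:\P^1\to X$ of the smoothing has $H^0(f^*\Omega_X)=0$. Thus all summands of $f^*TX$ have positive degree.\qed

\begin{definition}
For a geometric point $y$ of $X^\circ$ and $j\ge1$, let $B_j(y)\subset\Omega_X|_y$ be the subspace of covectors which extend along every chain of length $j$ starting at $y$.
\end{definition}

Every chain can be prolonged, so $B_{j+1}(y)\subset B_j(y)$.

\begin{lemma}\label{sheaf}
There is a saturated subsheaf $\B_j\subset\Omega_X$ such that $B_j(y)=\B_j|_y$ for all $y$ in a dense open subset of $X^\circ$.
\end{lemma}

\proof Let $T^*X$ be the total space of $\Omega_X$. Consider the set $Z\subset M_j\times_X T^*X$ of pairs $(c,\alpha)$ such that $\alpha$ extends along $c$. Locally on $M_j$, the spaces $A(c)$ are the kernels of a map of vector bundles, so their projectivizations form a scheme proper over $M_j$. Evaluation at the starting point is injective on each $A(c)$. Hence $Z$ is closed. The projection $M_j\times_X T^*X\to T^*X^\circ$ is smooth, hence open. The union of the spaces $B_j(y)$ is the complement of the image of the complement of $Z$, so it is closed in $T^*X^\circ$.

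Let $K$ be a separable closure of $k(X)$, and let $x\in X(K)$ be the generic point. The fiber of $M_j$ over $x$ is smooth, so its $K$-points are dense. Since $Z$ is closed, $B_j$ at the geometric generic point is the intersection of the images of the spaces $A(c)$ for those chains $c$ which are defined over $K$. This subspace is defined over $K$ and is Galois invariant. It therefore descends to $k(X)$ and defines a saturated subsheaf $\B_j$. Finally, two closed subsets of $T^*X^\circ$ which agree over the generic point agree over a dense open set.\qed

\medskip
Let $b_j$ be the rank of $\B_j$. We have $a\ge b_1\ge b_2\ge\cdots$.

\begin{prop}\label{drop}
If $b_j>0$, then $b_{j+1}<b_j$. In particular, $b_j\le a+1-j$ for $1\le j\le a+1$.
\end{prop}

\proof Suppose that $b_{j+1}=b_j=b>0$. Choose a dense open set $X'\subset X^\circ$ on which $B_{j+1}(y)=B_j(y)=\B_j|_y$. The sheaf $\B_j$ is a subbundle outside a closed set of codimension at least two. By \cite{Kollar} II.3.7, a general $f\in M$ avoids this set. It also meets $X'$. We may assume that $f(0)\in X'$.

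Each element of $B_{j+1}(f(0))$ extends to a unique section of $f^*\Omega_X$. These sections form a vector space $W$ of dimension $b$, and they span a trivial subbundle $W\otimes\O\subset f^*\Omega_X$.

Let $t\ne0$ be a point with $f(t)\in X'$. Reparameterize $f$, keeping $0$ fixed, so that $t=\infty$. Then $f$ followed by any chain of length $j$ starting at $f(t)$ is a chain of length $j+1$. So the values at $t$ of the sections in $W$ lie in $B_j(f(t))$. Thus the subbundles $W\otimes\O$ and $f^*\B_j$, both of rank $b$, agree on a dense open set. They are therefore equal.

It follows that $\det\B_j$ has degree zero on $f$. Since $\Pic X\cong\mathbb{Z}$, this line bundle is trivial. The inclusion $\det\B_j\subset\Omega^b_X$ then gives a nonzero global $b$-form, contrary to the hypothesis.\qed

\begin{prop}\label{prolong}
Let $1\le v\le a$. If there is a chain $c$ of length $l$ with $\dim A(c)\le v$, then there is a chain $c'$ of length at most $l+a+2-v$ with $\dim A(c')\le v-1$.
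\end{prop}

\proof Put $j=a+2-v$. Proposition \ref{drop} gives $b_j\le v-1$. Replace $c$ by a general point of its component of $M_l$. This does not increase $\dim A(c)$, and the end point $y$ of $c$ is now general, so $\dim B_j(y)=b_j$.

If $\dim A(c)<v$, take $c'=c$. Otherwise some element of $A(c)$ has a value at $y$ outside $B_j(y)$. This value does not extend along some chain of length $j$ starting at $y$. Let $c'$ be $c$ followed by that chain. The restriction map $A(c')\to A(c)$ is injective and not surjective.\qed

\section{A Congruence}

In this section $K$ is a separably closed field of characteristic $p$. We construct rational curves which are defined over $K$ itself and pass through a given $K$-point. No smoothness is needed.

\begin{lemma}\label{bezout}
Let $Y$ be an integral projective $K$-scheme of dimension $q$, and let $\E$ be a vector bundle of rank $q$ on $Y$. If some section of $\E$ vanishes at no $K$-point, then $p$ divides $\deg(c_q(\E)\cap[Y])$.
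\end{lemma}

\proof By \cite{Fulton} Proposition 14.1, the class is represented by a zero-cycle supported on the zero scheme of the section, whatever the dimension of that scheme. Every nontrivial finite extension of $K$ has degree divisible by $p$.\qed

\begin{notation}\label{forms}
Let $F_1,\dots,F_c$ be forms over $K$ of degrees $d_i\ge2$ on $\P^N$, where $c\ge1$. Let $Z$ be their common zero scheme, and let $x\in Z(K)$. Choose coordinates $(u,w)\in K\times K^N$ in which $x=(1,0)$, and write
$$F_i(u,w)=\sum_{j=1}^{d_i}u^{d_i-j}f_{ij}(w),$$
with $f_{ij}$ homogeneous of degree $j$. The lines on $Z$ through $x$ correspond to the common zeros of all the $f_{ij}$ in $\P^{N-1}$. For $m\ge1$, put
$$\Delta_m=\prod_{i}(d_im)!-(m!)^N\prod_i(d_i!)^m .$$
\end{notation}

\begin{construction}\label{system}
Assume that $\sum d_i=N$, and fix $m$ with $1\le m<p$. Introduce a scalar unknown $s$ and vector unknowns $w_l=(w_{l1},\dots,w_{lN})$ for $1\le l\le m$. Put
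$$u(t)=1-s^mt^m,\qquad w(t)=w_1t+\dots+w_mt^m,$$
and expand
$$F_i(u(t),w(t))=\sum_{h=1}^{d_im}G_{ih}\,t^h .$$
Give $s$ weight $1$ and $w_{lb}$ weight $l$. Then $G_{ih}$ is homogeneous of weight $h$. There are $q=Nm$ polynomials $G_{ih}$, in $q+1$ unknowns.

Suppose that they have a common zero over $K$ with $w(t)\ne0$. Then $t\mapsto(u(t),w(t))$ defines a morphism $\P^1_K\to Z$ of degree at most $m$. It sends $0$ to $x$, and it is not constant.
\end{construction}

The system always has the trivial solution $s=1$, $w(t)=0$. We describe the equations near this solution. Let $\mu_m\subset K$ be the set of $m$-th roots of unity, which has $m$ elements.

\begin{lemma}\label{initial}
Set $s=1$. An invertible $K$-linear transformation takes the $G_{ih}$ to polynomials $g_{ij\zeta}$, indexed by $1\le j\le d_i$ and $\zeta\in\mu_m$, such that
$$g_{ij\zeta}=f_{ij}(w(\zeta))+(\text{terms of degree}>j\text{ in the }w_{lb}).$$
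Here degree means ordinary degree, not weight.
\end{lemma}

\proof Now $u=1-t^m$. Let $V_j$ be the space of polynomials in $t$ of degree at most $jm$ without constant term. By repeated division,
$$V_j=V_1\oplus uV_1\oplus\dots\oplus u^{j-1}V_1 .$$
Hence we can write uniquely
$$F_i(u,w(t))=\sum_{j=1}^{d_i}u^{d_i-j}g_{ij}(t),\qquad g_{ij}\in V_1\otimes_K K[w_{lb}].$$
Put $g_{ij\zeta}=g_{ij}(\zeta)$. Evaluation on $\mu_m$ is an isomorphism $V_1\to K^m$, so this is an invertible transformation of the $G_{ih}$.

The polynomial $f_{ij'}(w(t))$ lies in $V_{j'}\otimes K[w_{lb}]$ and is homogeneous of degree $j'$ in the $w_{lb}$. So the term $u^{d_i-j'}f_{ij'}(w(t))$ contributes only to those $g_{ij}$ with $j\le j'$. Its contribution to $g_{ij'}$ is congruent to $f_{ij'}(w(t))$ modulo $u$. Since $u(\zeta)=0$, the formula follows.\qed

\begin{prop}\label{congruence}
Assume that $\sum d_i=N$, that $1\le m<p$, and that $p\nmid\Delta_m$. Then there is a nonconstant morphism $\P^1_K\to Z$ of degree at most $m$ which sends $0$ to $x$.
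\end{prop}

\proof Suppose not. Then the following two statements hold.
\begin{enumerate}
\item The forms $f_{ij}$ have no nonzero common zero in $K^N$.
\item Every common zero of the $G_{ih}$ over $K$ has $w(t)=0$.
\end{enumerate}
Let $P=\P^q_K$ have coordinates $s$ and $z_{lb}$, and substitute $w_{lb}=z_{lb}^{\,l}$. The $G_{ih}$ become a section $\sigma$ of the rank $q$ bundle
$$\E=\bigoplus_{i}\bigoplus_{h=1}^{d_im}\O_P(h).$$
By (2), the only $K$-point at which $\sigma$ vanishes is the origin $o$ of the chart $U=\{s=1\}$.

Let $\pi:Y\to P$ be the blow-up of the subscheme of $U$ defined by all the $w_{lb}$, and let $D$ be the exceptional Cartier divisor. This subscheme is a complete intersection of length $(m!)^N$, supported at $o$. Hence
\begin{equation}\label{selfint}
(-D)^q=-(m!)^N .
\end{equation}
Moreover $D_{\mathrm{red}}=\P^{q-1}_K$, with homogeneous coordinates $w_{lb}$.

Trivialize $\E|_U$ so that the components of $\sigma$ are the $g_{ij\zeta}$. Define a locally free subsheaf $\E'\subset\pi^*\E$ as follows. Away from $D$ it equals $\pi^*\E$. Over $U$, in the chosen trivialization, it equals
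$$\bigoplus_{i,j,\zeta}\O_Y(-jD).$$
By Lemma \ref{initial}, $\pi^*\sigma$ is a section $\sigma'$ of $\E'$, and the zeros of $\sigma'$ on $D_{\mathrm{red}}$ are the common zeros of the forms $f_{ij}(w(\zeta))$. At such a zero over $K$, statement (1) gives $w(\zeta)=0$ for all $\zeta\in\mu_m$. Then all the $w_{lb}$ vanish, which is impossible. Therefore $\sigma'$ vanishes at no $K$-point of $Y$.

The quotient $\pi^*\E/\E'$ is $\bigoplus_{i,j,\zeta}\O_{jD}$. So in the Grothendieck group of vector bundles on $Y$,
$$[\E']=[\pi^*\E]+\sum_{i,j,\zeta}\big([\O_Y(-jD)]-[\O_Y]\big).$$
If $H$ is the pullback of the hyperplane class, this gives
$$c(\E')=\prod_{i,h}(1+hH)\prod_{i,j}(1-jD)^m .$$
The hyperplane $s=0$ misses $o$, so $H\cdot D=0$. Using (\ref{selfint}), we get
$$\deg(c_q(\E')\cap[Y])=\prod_i(d_im)!-(m!)^N\prod_i(d_i!)^m=\Delta_m .$$
By Lemma \ref{bezout}, $p$ divides $\Delta_m$. This is a contradiction.\qed

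\begin{lemma}\label{numbers}
Assume that $\sum d_i=N$ and $p>\max d_i$. Put $n=N-c$. Then there is an integer $m$ with $1\le m\le n+1$, $m<p$ and $p\nmid\Delta_m$.
\end{lemma}

\proof For $0\le m<p$, put $a_m=\prod_i(d_im)!/(m!)^N\in\mathbb{F}_p$. Note that $a_1\ne0$. If the lemma fails, then $a_m=a_1^m$ for all $0\le m\le\min(n+1,p-1)$.

Since $d_1(p-1)\ge p$, we have $a_{p-1}=0$. So we must have $n+1<p-1$. For $1\le m\le n+1$ we get
$$a_1=\frac{a_m}{a_{m-1}}=\frac{1}{m^{n}}\prod_i\Big(d_i\prod_{j=1}^{d_i-1}(d_im-j)\Big).$$
Thus the polynomial
$$\prod_i\prod_{j=1}^{d_i-1}(d_iT-j)\;-\;T^n\prod_i(d_i-1)!\;\in\mathbb{F}_p[T]$$
has the $n+1$ distinct roots $1,\dots,n+1$. Its degree is at most $\sum(d_i-1)=n$, so it is zero. But its constant term is $\pm\prod_i(d_i-1)!$, which is not zero.\qed

\begin{prop}\label{curve}
In Notation \ref{forms}, assume that $\sum d_i\le N$ and $p>\max d_i$. Then there is a nonconstant morphism $\P^1_K\to Z$ which sends $0$ to $x$. It can be taken of degree $1$ if $\sum d_i<N$, and of degree at most $N-c+1$ if $\sum d_i=N$.
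\end{prop}

\proof If $\sum d_i=N$, combine Proposition \ref{congruence} with Lemma \ref{numbers}.

If $\sum d_i<N$, we count lines as in \cite{STZ}. Add $N-1-\sum d_i$ linear forms to the $f_{ij}$. This gives a section of a bundle of rank $N-1$ on $\P^{N-1}_K$, whose top Chern class has degree $\prod d_i!$. This number is prime to $p$, so by Lemma \ref{bezout} the $f_{ij}$ have a common zero in $\P^{N-1}(K)$.\qed

\section{Proof of the Main Theorem}

\begin{lemma}\label{free}
Let $X$ be a smooth projective variety over $k$. Let $K$ be a separable closure of $k(X)$, and let $x\in X(K)$ be the generic point. If there is a nonconstant morphism $f:\P^1_K\to X_K$ with $f(0)=x$, then $X$ has a free curve of the same degree.
\end{lemma}

\proof Every $k$-derivation $\partial$ of $k(X)$ extends to $K$. It then defines a $k$-derivation of the structure sheaf of $\P^1_k\times_k\operatorname{Spec}K$. Composing with the $k$-morphism $\P^1_K\to X$ gives a section of $f^*TX$ whose value at $0$ is $\partial$. These values span the fiber at $0$, so $f^*TX$ has no summand of negative degree. Freeness is an open condition on $\Mor(\P^1,X)$, so $f$ specializes to a free curve of the same degree over $k$.\qed

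\proof[Proof of Theorem \ref{chains}]
The given free curve is a chain $c$ of length one with $\dim A(c)\le a$. Apply Proposition \ref{prolong} for $v=a,a-1,\dots,1$ in turn. We obtain a chain $c$ with $A(c)=0$, of length at most
$$1+\sum_{v=1}^a(a+2-v)=\binom{a+2}{2}.$$
Lemma \ref{smoothing} finishes the proof.\qed

\proof[Proof of Theorem \ref{main}]
Since $n\ge3$, we have $\Pic X\cong\mathbb{Z}$ by \cite{SGA2} XII.3.7. We have $H^0(X,\Omega^i_X)=0$ for $0<i<n$ by \cite{SGA7} XI.1.5, and for $i=n$ because $X$ is Fano. So Theorem \ref{chains} applies to $X$. To find a free curve, apply Proposition \ref{curve} to the generic point of $X$ over a separable closure of $k(X)$, and then apply Lemma \ref{free}.

If $r\ge2$, we get a free line. Its normal bundle is a globally generated subbundle of $\O(1)^{\oplus(N-1)}$, of rank $n-1$ and degree $r-2$. So the restriction of $TX$ to the line is
$$\O(2)\oplus\O(1)^{\oplus(r-2)}\oplus\O^{\oplus(n+1-r)}.$$
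Theorem \ref{chains} with $e=1$ and $a=n+1-r$ gives (1).

If $r=1$, we get a free curve $f$ of degree $e\le n+1$. The bundle $f^*TX$ has positive degree, so it has at most $n-1$ trivial summands. Theorem \ref{chains} with $a=n-1$ gives a very free curve of degree at most $(n+1)\binom{n+1}{2}$. This proves (2).\qed

\begin{remark}
For a hypersurface of degree $d$ in $\P^d$, we have
$$\Delta_2=(d!)^2\left(\binom{2d}{d}-2^d\right).$$
So the case $m=2$ of Proposition \ref{congruence} recovers the condition of \cite{STZ}. When it holds, the proof gives a very free curve of degree at most $d(d-1)$. The first case with $p>d\ge4$ in which it fails is that of quintic fourfolds in characteristic $11$. There $11$ divides $15!$, so it does not divide $\Delta_3$. Hence every smooth quintic fourfold in characteristic $11$ has a free curve of degree at most $3$.
\end{remark}

\end{document}
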